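\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Second-Order Asymptotics of Universal Hypothesis Tests on General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing an i.i.d.\ null hypothesis $P\in\cP$ against an i.i.d.\ alternative $Q\in\cQ$ at a fixed type-I error, and ask how small one test can make the type-II error for all $Q$ simultaneously. For classes with bounded, pre-Gaussian log-densities on a general alphabet, we determine every achievable profile of type-II errors up to a factor $e^{o(\sqrt n)}$. The classes may be infinite-dimensional and nonconvex, and the converse holds for all tests. For a simple null and an arbitrary class of alternatives with bounded log-likelihood ratios, we further show that the least uniform loss with respect to the Stein exponent $nD(P\|Q)$ is given, up to constants, by a Gaussian free energy. In particular, the loss is $O(\sqrt n)$ if and only if the class has finite Gaussian width. For $s$-smooth log-densities in dimension $d$, it is $O(\sqrt n)$ when $s>d/2$ and of exact order $n^{d/(2s+d)}$ when $s<d/2$. We also obtain the second-order term of kernel tests, and show that neither they nor the Hoeffding test can be uniformly improved.
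\end{abstract}

\section{Introduction}
In binary hypothesis testing, one observes $n$ independent and identically distributed (i.i.d.) random variables and decides whether their distribution is the null hypothesis $P$ or the alternative $Q$. A type-I error rejects a true null, and a type-II error accepts a false one. If both distributions are known and the type-I error is at most $\epsilon$, then the smallest type-II error $\beta_n$ satisfies Strassen's expansion \cite{Strassen}
\begin{equation}\label{eq:NP}
-\ln\beta_n=nD(P\|Q)-\sqrt{nV(P\|Q)}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n).
\end{equation}
Here $D(P\|Q)$ and $V(P\|Q)$ are the mean and variance of $\ln(dP/dQ)$ under $P$, and $\Phi$ is the standard normal distribution function.

In composite testing, the test knows only classes $\cP\ni P$ and $\cQ\ni Q$. On an alphabet of $k$ letters, the Hoeffding test \cite{Hoeffding} attains the first term of \eqref{eq:NP} without knowing $Q$. Harsha, Ravi, and Koch \cite{HRK22} showed that this test and many related ones satisfy
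\begin{equation}\label{eq:HRK}
-\ln\beta_n=nD(P\|Q)-\sqrt{nV(P\|Q)\,\chi^2_{k-1,1-\epsilon}}+o(\sqrt n),
\end{equation}
where $\chi^2_{k-1,1-\epsilon}$ is the $(1-\epsilon)$-quantile of the chi-squared law with $k-1$ degrees of freedom. They asked whether some other test can match \eqref{eq:HRK} for every $Q$ and beat it for some. They later found tests that trade performance between alternatives \cite{HRK24}, and they analyzed two-sample tests \cite{HRK26}. Two broader questions lie behind this work. Which second-order performances are possible at all? And since the second term of \eqref{eq:HRK} diverges with $k$, what replaces it on an infinite alphabet?

The second-order results known to us concern finite-dimensional problems. Huang and Moulin \cite{HM} treated a simple null against finitely many alternatives, and Moulin and Johnstone \cite{MJ} analyzed particular tests in exponential families. Watanabe \cite{Watanabe} gave a test on a finite alphabet whose second-order term is Pareto optimal; see the account in \cite{HRK24}. Tomamichel and Hayashi \cite{TH} treated the worst case over product and Markov alternatives. On general alphabets, first-order optimality is known for kernel tests \cite{Zhu}, and finite-sample bounds on the worst-case error are known for convex classes \cite{VE}. Without a restriction on the classes, even the first-order term can be lost \cite{MSW}.

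In this paper, we answer both questions for classes with bounded log-densities. Theorem~\ref{th:region} gives a necessary and sufficient condition for a profile $Q\mapsto-\ln\beta_n(Q)$ to be achievable up to $o(\sqrt n)$. Both hypotheses may be composite and nonparametric, provided that an associated Gaussian process is continuous. Theorem~\ref{th:price} drops this proviso. For a simple null, it determines the least uniform loss with respect to $nD(P\|Q)$ up to constants, for every class and every $n$. For equicontinuous classes whose loss is not $O(\sqrt n)$, it also gives the exact constant. Among the consequences are the second-order term of kernel tests, a negative answer to the question of \cite{HRK22}, and a phase transition at smoothness $d/2$. Moreover, a test with a finite second-order term against every alternative with bounded log-likelihood ratio exists if and only if $P$ is discrete and $\sum_z\sqrt{P(z)}<\infty$.

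Our tests control the likelihood ratios only on a finite net and handle the remaining part of each ratio by its exponential moment. They therefore need no uniform convergence of the empirical process. The proofs borrow several ideas. Balancing the entropy of a $\delta$-net against $n\delta^2$ is familiar from density estimation \cite{YB}. The scale $\delta\approx n^{-1/4}$ for pre-Gaussian classes goes back to Gin\'e and Zinn \cite{GZ}. Lindeberg's replacement method was applied to soft maxima in \cite{Chatterjee,CCK}. The free energy in Theorem~\ref{th:price} has been studied as a functional of Gaussian processes by Chu and Raginsky \cite{CR}; see also Liu \cite{Liu}.

Section~\ref{sec:problem} sets up the problem, and Section~\ref{sec:results} states the results. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:conclusion} concludes. The appendices contain the remaining proofs.

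\section{Notations and Problem Formulation}\label{sec:problem}
\subsection{Notations}
The alphabet $\cZ$ is a standard Borel space with a reference probability measure $\mu$. For a distribution $M$ equivalent to $\mu$, we write $\ell_M\triangleq\ln(dM/d\mu)$ and $Mf\triangleq\int f\,dM$. For observations $Z_1,\dots,Z_n$, let
\[
S_nf\triangleq\sum_{i=1}^nf(Z_i),\qquad \nu_n^P(f)\triangleq\frac{S_nf-nPf}{\sqrt n}.
\]
We denote by $G_P$ the centered Gaussian process on $L^2(P)$ with covariance $P(fg)-Pf\,Pg$. It is linear and vanishes on constants. The expected supremum of an infinite Gaussian family means the supremum of the expected maxima of its finite subfamilies. Likewise, the probability that infinitely many Gaussian inequalities hold means the infimum over finite subfamilies.

For a probability vector $\pi$ and $x\in\mathbb R^m$, let
\[
L_\pi(x)\triangleq\ln\sum_{j=1}^m\pi_je^{x_j}.
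\]
We have $L_\pi(x)\le\max_jx_j$. If $\pi$ is uniform, then also $L_\pi(x)\ge\max_jx_j-\ln m$.

We use four standard facts \cite{LT,BLM} about a centered Gaussian vector $(X_1,\dots,X_m)$ with variances at most $\sigma^2$.
\begin{itemize}
\item[(G1)] \emph{Sudakov:} If $\E(X_i-X_j)^2\ge\delta^2$ for $i\ne j$, then $\E\max_jX_j\ge c_0\delta\sqrt{\ln m}$, where $c_0>0$ is universal.
\item[(G2)] \emph{Sudakov--Fernique:} Increasing all the quantities $\E(X_i-X_j)^2$ does not decrease $\E\max_jX_j$.
\item[(G3)] \emph{Isoperimetry:} If $\Pr\{X_j\le c_j\ \forall j\}\ge p$, then $\Pr\{X_j\le c_j+\eta\ \forall j\}\ge\Phi(\Phi^{-1}(p)+\eta/\sigma)$ for $\eta>0$.
\item[(G4)] \emph{Poincar\'e:} Both $\max_jX_j$ and $L_\pi(X)$ have variance at most $\sigma^2$.
\end{itemize}

\subsection{Tests and Classes of Distributions}
Fix $0<\epsilon<1$ and nonempty classes $\cP$ and $\cQ$, which may overlap. A test is a measurable function $\varphi:\cZ^n\to[0,1]$ giving the probability of accepting the null. It has \emph{level} $\epsilon$ if $P^n\varphi\ge1-\epsilon$ for all $P\in\cP$. Its type-II error at $Q$ is
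\[
\beta_n(\varphi,Q)\triangleq Q^n\varphi.
\]
With $D(\cP\|Q)\triangleq\inf_{P\in\cP}D(P\|Q)$, we define the \emph{price of universality}
\begin{equation}\label{eq:R}
R_n\triangleq\inf_{\varphi\text{ of level }\epsilon}\ \sup_{Q\in\cQ}\bigl\{nD(\cP\|Q)+\ln\beta_n(\varphi,Q)\bigr\}.
\end{equation}
This is a competitive minimax criterion in the spirit of \cite{FM}. If $\cP=\{P\}$, the \emph{second-order term} of a sequence of tests $\varphi_n$ is
\[
\beta''(Q)\triangleq\liminf_{n\to\infty}\frac{-\ln\beta_n(\varphi_n,Q)-nD(P\|Q)}{\sqrt n}.
\]

For $B>0$, let $\cM_B$ be the set of distributions $M$ with $|\ell_M|\le B$, with the metric
\[
\rho(M,M')\triangleq\sqrt{\Var_\mu(\ell_M-\ell_{M'})}.
\]
A $\delta$-net of $\cM\subseteq\cM_B$ is a subset of $\cM$ that has a point within distance $\delta$ of every point of $\cM$. The least size of a $\delta$-net is $K(\cM,\delta)$. The \emph{Gaussian width} and the \emph{free energy} of $\cM$ are
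\begin{equation}\label{eq:F}
w(\cM)\triangleq\E\sup_{M\in\cM}G_\mu(\ell_M),\qquad
F_\cM(t)\triangleq\sup_\pi\E\ln\sum_M\pi(M)e^{tG_\mu(\ell_M)},\quad t\ge0,
\end{equation}
where $\pi$ ranges over finitely supported distributions on $\cM$. Both depend only on the metric space $(\cM,\rho)$. Jensen's inequality gives $0\le F_\cM(t)\le t^2B^2/2$. For finite $T\subseteq\cM$,
\begin{equation}\label{eq:Fw}
t\,w(T)-\ln|T|\le F_\cM(t)\le t\,w(\cM).
\end{equation}
Hence $F_\cM(t)/t\to w(\cM)\in[0,\infty]$ as $t\to\infty$.

The letters $c$ and $C$ denote positive constants that depend only on $B$ and $\epsilon$ and may change from line to line.

\section{Second-Order Asymptotics of Universal Tests}\label{sec:results}
\subsection{The Achievable Profiles}
\begin{definition}\label{def:pg}
A class $\cM\subseteq\cM_B$ is \emph{pre-Gaussian} if it is totally bounded and
\[
\omega(r)\triangleq\E\sup_{M,M'\in\cM:\ \rho(M,M')\le r}G_\mu(\ell_M-\ell_{M'})\to0\quad\text{as }r\to0.
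\]
\end{definition}
By Dudley's entropy bound \cite{LT}, it suffices that $\int_0^1\sqrt{\ln K(\cM,\delta)}\,d\delta<\infty$. This covers all subsets of $\cM_B$ on a finite alphabet, compact Lipschitz parametric families in $\cM_B$, and H\"older balls of log-densities on $[0,1]^d$ with smoothness $s>d/2$.

Let $E_n:\cQ\to\mathbb R$ be arbitrary functions, which we regard as targets for $-\ln\beta_n$. Define
\begin{align}
a_n(P,Q)&\triangleq\frac{nD(P\|Q)-E_n(Q)}{\sqrt n},\label{eq:a}\\
p_n(P,\eta)&\triangleq\Pr\bigl\{G_P(\ell_Q-\ell_P)\le a_n(P,Q)+\eta\ \ \forall Q\in\cQ\bigr\}.\notag
\end{align}

\begin{theorem}\label{th:region}
Let $\cP\cup\cQ\subseteq\cM_B$ be pre-Gaussian.\\
Part 1: If
\begin{equation}\label{eq:cond}
\liminf_{n\to\infty}\inf_{P\in\cP}p_n(P,\eta)\ge1-\epsilon\quad\text{for every }\eta>0,
\end{equation}
then there are tests $\varphi_n$ of level $\epsilon$ such that
\begin{equation}\label{eq:ach}
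-\ln\beta_n(\varphi_n,Q)\ge E_n(Q)-o(\sqrt n)\quad\text{uniformly in }Q\in\cQ.
\end{equation}
Part 2: If some tests of level $\epsilon$ satisfy \eqref{eq:ach}, then \eqref{eq:cond} holds.\\
Both parts remain true along any subsequence of sample sizes.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof1}.\end{IEEEproof}

The next four corollaries are proved in Appendix~\ref{app:cor}. The first gives a condition that does not involve $n$.

\begin{corollary}\label{cor:single}
In Theorem~\ref{th:region}, let $\cP$ and $\cQ$ be compact. Let $E,b:\cQ\to\mathbb R$ be continuous, with $E(Q)\le D(\cP\|Q)$. Then \eqref{eq:ach} can be achieved at level $\epsilon$ for $E_n=nE-\sqrt n\,b$ if and only if, for every $P\in\cP$,
\begin{equation}\label{eq:single}
\Pr\bigl\{G_P(\ell_Q-\ell_P)\le b(Q)\text{ for all }Q\in\cQ\text{ with }D(P\|Q)=E(Q)\bigr\}\ge1-\epsilon.
\end{equation}
\end{corollary}

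The choice $E(Q)=D(\cP\|Q)$ describes the tests that are first-order optimal at every alternative. As an example, consider two-sample testing, with $\cP=\{M\times M\}$ and $\cQ=\{M_1\times M_2\}$. Let the factors range over a compact pre-Gaussian class that contains the normalized geometric mean $M^*\propto\sqrt{M_1M_2}$ of any two members. Then
\[
D(M\times M\|M_1\times M_2)=2D(M\|M^*)-2\ln\int\sqrt{dM_1\,dM_2},
\]
so $E$ is twice the Bhattacharyya distance. Condition \eqref{eq:single} says that, for every $M$,
\[
\Pr\Bigl\{G_M\Bigl(\ln\frac{dM_1}{dM_2}\Bigr)\le\sqrt2\,b(M_1\times M_2)\text{ for all }M_1,M_2\text{ with }M^*=M\Bigr\}\ge1-\epsilon.
\]
The second-order term found in \cite{HRK26} for the Gutman test on a finite alphabet is one solution $b$ of this condition.

For a simple null, there is a pointwise version that needs no regularity of $b$. It also admits unbounded log-likelihood ratios if they form a Donsker class, that is, if $\nu_n^P$ converges weakly to a tight version of $G_P$ in the uniform norm over the class \cite{Dudley}.

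\begin{corollary}\label{cor:simple}
Let $\cP=\{P\}$ and $\mu=P$. Let $\ell_Q\in L^2(P)$ for all $Q\in\cQ$, and let $b:\cQ\to\mathbb R$. If tests of level $\epsilon$ satisfy $\beta''\ge-b$ on $\cQ$, even along a subsequence, then
\begin{equation}\label{eq:simple}
\Pr\{G_P(\ell_Q)\le b(Q)\ \ \forall Q\in\cQ\}\ge1-\epsilon.
\end{equation}
Conversely, let $\cQ$ be the union of classes $\cQ_1\subseteq\cQ_2\subseteq\cdots$. Suppose that, for each $m$, either $\cQ_m\cup\{P\}$ is a pre-Gaussian subset of some $\cM_{B_m}$, or $\{\ell_Q:Q\in\cQ_m\}$ is a Donsker class. Then \eqref{eq:simple} implies that such tests exist.
\end{corollary}

We apply this to kernel tests. Let $\cH$ be a separable reproducing kernel Hilbert space with bounded measurable kernel $\mathsf k$, and put $\xi(z)\triangleq\mathsf k(z,\cdot)-\int\mathsf k(y,\cdot)\,dP(y)$. The maximum mean discrepancy (MMD) test accepts if $\|\sum_i\xi(Z_i)\|\le\sqrt n\,q_n$, where $q_n$ is the least threshold that gives level $\epsilon$. Let $X$ be the centered Gaussian element of $\cH$ with the covariance of $\xi$ under $P$. We assume that $X$ is not almost surely zero, and we let $q$ be the $(1-\epsilon)$-quantile of $\|X\|$.

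\begin{corollary}\label{cor:kernel}
Let $\cP=\{P\}$ and $\cQ=\{Q:dQ\propto e^fdP,\ f\in\cH\}$. Let $\|Q\|$ be the least norm of an $f$ that represents $Q$. Then the MMD test satisfies
\begin{equation}\label{eq:mmd}
-\ln\beta_n(\varphi_n,Q)=nD(P\|Q)-\sqrt n\,q\,\|Q\|+o(\sqrt n),\qquad Q\in\cQ.
\end{equation}
Moreover, any tests of level $\epsilon$ with $\beta''(Q)\ge-q\|Q\|$ for all $Q\in\cQ$ satisfy \eqref{eq:mmd} for all $Q\in\cQ$.
\end{corollary}

On an alphabet of $k$ letters, take $\cH=L^2(P)$. Then $\|Q\|^2=V(P\|Q)$ and $q^2=\chi^2_{k-1,1-\epsilon}$, so \eqref{eq:mmd} becomes \eqref{eq:HRK}. Thus a test that beats the Hoeffding test at second order for one alternative must lose to it for another. This answers the question of \cite{HRK22}. The finite-alphabet case is close to Watanabe's Pareto optimality result \cite{Watanabe}, and we do not claim priority for it.

The next corollary identifies the nulls for which an analogue of the Hoeffding test exists.

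\begin{corollary}\label{cor:countable}
Let $\cP=\{P\}$, and let $\cQ$ contain all $Q$ for which $\ln(dQ/dP)$ is bounded. Tests of level $\epsilon$ with $\beta''(Q)>-\infty$ for every such $Q$ exist if and only if $P$ is discrete and $\sum_z\sqrt{P(z)}<\infty$.
\end{corollary}

The same condition appears in the Borisov--Durst theorem on Donsker classes \cite{Dudley}. Here it is necessary for all tests.

\subsection{The Price of Universality}
We now make no assumption on the size of the classes.

\begin{theorem}\label{th:price}
Let $\cM=\cP\cup\cQ$ be an arbitrary subset of $\cM_B$, and write $F=F_\cM$.\\
Part 1: For every $n\ge1$,
\begin{equation}\label{eq:upper}
R_n\le C\,F(\sqrt n)+C.
\end{equation}
Part 2: Let $\cP=\{P\}$ and $\mu=P$. If $\epsilon<1/2$, then for every $n\ge1$,
\begin{equation}\label{eq:lower}
R_n\ge c\,F(\sqrt n)-C.
\end{equation}
For every $0<\epsilon<1$, we have $R_n\ge cF(\sqrt n)-C\sqrt n$.\\
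Part 3: Let $\cP=\{P\}$ and $\mu=P$. If $w(\cM)=\infty$ and $\{\ell_Q:Q\in\cQ\}$ is totally bounded in $L^\infty(P)$, then for every $0<\epsilon<1$,
\[
R_n=(1+o(1))\,F(\sqrt n).
\]
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof2}.\end{IEEEproof}

The constants in Parts 1 and 2 do not depend on the alphabet or on the classes, which may therefore change with $n$. Chu and Raginsky \cite{CR} express the free energy, up to universal constants, as a truncated rate-distortion integral. The following cases can be evaluated directly.

\begin{corollary}\label{cor:rates}
Let $\cP=\{P\}$, $\mu=P$, and $\cM=\{P\}\cup\cQ\subseteq\cM_B$.
\begin{enumerate}
\item If $w(\cM)<\infty$, then $R_n=O(\sqrt n)$. Otherwise $R_n/\sqrt n\to\infty$.
\item If $\cM$ is pre-Gaussian, then $R_n/\sqrt n$ converges to the $(1-\epsilon)$-quantile of $\sup_{Q\in\cQ}G_P(\ell_Q)$.
\item If $\ln K(\cM,\delta)=\Theta(\delta^{-p})$ as $\delta\to0$, with $p>2$, then $R_n=\Theta(n^{p/(p+2)})$.
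\item Let $P$ be uniform on $[0,1)$, and let $h_{jl}$, $j\ge0$, $0\le l<2^j$, be the orthonormal Haar wavelets. Let $\cQ$ consist of all $dQ\propto\exp(\sum_{j,l}\theta_{jl}h_{jl})\,dP$ with $|\theta_{jl}|\le2^{-j}$. Then
\[
R_n=(1+o(1))\sqrt{\frac n{2\pi}}\,\log_2n.
\]
\end{enumerate}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:rates}.\end{IEEEproof}

For example, let $P$ be uniform on $[0,1]^d$, and let $dQ_f\propto e^fdP$, where $f$ ranges over the unit ball of the H\"older space $C^s$. This class has entropy exponent $p=d/s$ (see, e.g., \cite{YB}). Hence
\[
R_n=O(\sqrt n)\quad\text{if }s>d/2,\qquad R_n=\Theta\bigl(n^{d/(2s+d)}\bigr)\quad\text{if }s<d/2.
\]
Item 4 is a Haar analogue of the critical case $s=1/2$, $d=1$. The two displayed rates also hold for two-sample testing within the H\"older class. Indeed, the product class has the same entropy exponent, so \eqref{eq:upper} gives the upper bounds. For the lower bound, keep only the alternatives $Q_f\times Q_{-f}$ and the null $P\times P$, which attains $D(\cP\|Q_f\times Q_{-f})$.

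Finally, although finite width suffices for a loss of order $\sqrt n$, it cannot replace the hypothesis of Theorem~\ref{th:region}.

\begin{proposition}\label{prop:example}
Let $P=\mu$ be uniform on $[0,1]$, let $\cP=\{P\}$, and let $B\ge6$. There is a class $\cQ\subseteq\cM_B$ of finite width that satisfies \eqref{eq:simple} with $b\equiv2$, but for which
\[
\limsup_{n\to\infty}R_n/\sqrt n\ge\tfrac13e^{(B-1)/2}B^{-3/2}.
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:example}.\end{IEEEproof}

\section{Proof of Theorem~\ref{th:region}}\label{sec:proof1}
Write $\cM=\cP\cup\cQ$. For $P\in\cM_B$ we have $\Var_P\le e^B\Var_\mu$, so (G2) gives
\begin{equation}\label{eq:SF}
\E\max_jG_P(g_j)\le C\,\E\max_jG_\mu(g_j)
\end{equation}
for bounded functions $g_1,\dots,g_m$.

We also use the central limit theorem in the following form. For fixed $m$ and $\eta>0$,
\begin{align}
\Pr\{G_P(g_j)\le c_j-\eta\ \forall j\}-o(1)&\le P^n\{\nu_n^P(g_j)\le c_j\ \forall j\}\notag\\
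&\le\Pr\{G_P(g_j)\le c_j+\eta\ \forall j\}+o(1),\label{eq:CLT}
\end{align}
uniformly over $P$, thresholds $c_j$, and functions $g_1,\dots,g_m$ bounded by $2B$. To see this, let $P$ and the $g_j$ depend on $n$, and pass to a subsequence along which the covariance matrices converge. By the Lindeberg--Feller theorem, the empirical and Gaussian vectors have the same weak limit. Their Prokhorov distance therefore tends to zero uniformly, which gives \eqref{eq:CLT}.

\subsection{Proof of Part 1 of Theorem~\ref{th:region}}
We first describe the test. Let $\cN$ be a finite $\delta$-net of $\cM$, and assign to each $M\in\cM$ a point $\hat M\in\cN$ with $\rho(M,\hat M)\le\delta$. Given thresholds $u(P,N)\in(-\infty,\infty]$, define
\begin{equation}\label{eq:test}
A_P\triangleq\bigl\{\sqrt n\,\nu_n^P(\ell_N-\ell_{\hat P})<u(P,N)\ \ \forall N\in\cN\bigr\},\qquad A\triangleq\bigcup_{P\in\cP}A_P.
\end{equation}
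The test accepts on $A$. This set is measurable, since it is the preimage of an open set under the statistic $(S_n\ell_N)_{N\in\cN}$.

\begin{lemma}\label{lem:net}
For any $\cM\subseteq\cM_B$ and every $Q\in\cQ$, the test \eqref{eq:test} satisfies
\[
\ln Q^n(A)\le\sup_{P\in\cP}\bigl\{u(P,\hat Q)-nD(P\|Q)\bigr\}+\ln|\cN|+Cn\delta^2.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:net}.\end{IEEEproof}

Thus discretization costs only $n\delta^2$, although it changes the divergences themselves by order $\delta$. To control the type-I error, we use the following comparison.

\begin{lemma}\label{lem:compare}
There is a function $\kappa:(0,\infty)\to[1,\infty)$, with $\kappa(\tau)\to1$ as $\tau\to0$, that has the following property. Let $f=(f_1,\dots,f_m)$ be bounded functions with $Pf_j=0$ and $|f_i-f_j|\le\tau$ almost surely. Then, under $P^n$, for all $n$ and $\pi$ and with $\kappa=\kappa(\tau)$,
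\[
\E L_\pi\bigl(\kappa^{-1}\sqrt n\,G_P(f)\bigr)\le\E L_\pi(S_nf)\le\E L_\pi\bigl(\kappa\sqrt n\,G_P(f)\bigr).
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:compare}.\end{IEEEproof}

Take $\pi$ uniform and use \eqref{eq:SF}. For $P\in\cM_B$ and functions $g_1,\dots,g_m$ bounded by $2B$, we obtain
\begin{equation}\label{eq:max}
\E\max_j\nu_n^P(g_j)\le C\,\E\max_jG_\mu(g_j)+\frac{\ln m}{\sqrt n}.
\end{equation}

We next choose the net. A $\delta$-separated subset of $\cM$ of size $m$ contains at least $m/K(\cM,r/2)$ points at mutual distance at most $r$. By (G1),
\[
\ln m\le\ln K(\cM,r/2)+\omega(r)^2/(c_0\delta)^2.
\]
A maximal $\delta$-separated set is a $\delta$-net. Letting $\delta\to0$ and then $r\to0$ therefore shows that $\delta^2\ln K(\cM,\delta)\to0$. In particular, $\ln K(\cM,tn^{-1/4})=o(\sqrt n)$ for each fixed $t>0$. Letting $t$ tend to zero slowly with $n$, we obtain $\delta_n$-nets $\cN_n$ with
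\begin{equation}\label{eq:small}
\ln|\cN_n|+n\delta_n^2=o(\sqrt n).
\end{equation}

Fix $\eta>0$. We use the test \eqref{eq:test} with $\cN=\cN_n$ and
\[
u(P,N)\triangleq\sqrt n\Bigl(6\eta+\inf_{Q\in\cQ:\ \hat Q=N}a_n(P,Q)\Bigr),
\]
where $\inf\emptyset=\infty$. The variables $G_P(\ell_Q-\ell_P)$ have variance at most $4B^2$. Hence \eqref{eq:cond} implies that $a_n$ is bounded below for large $n$, so that $u>-\infty$. Lemma~\ref{lem:net}, \eqref{eq:a}, and \eqref{eq:small} yield, uniformly in $Q$,
\begin{equation}\label{eq:typeII}
\ln Q^n(A)\le-E_n(Q)+6\eta\sqrt n+o(\sqrt n).
\end{equation}

It remains to check the level. Fix $r>0$ and a finite $r$-net $\cN_0$, and assign to each $M$ a point $M^\circ\in\cN_0$ within distance $r$. For large $n$ we have $\rho(\hat M,M^\circ)\le2r$. Let
\[
\Delta_n\triangleq\max\bigl\{|\nu_n^P(\ell_N-\ell_{N'})|:N\in\cN_n,\ N'\in\cN_0,\ \rho(N,N')\le2r\bigr\}.
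\]
By \eqref{eq:max} and \eqref{eq:small}, $\E\Delta_n\le C\omega(2r)+o(1)$ uniformly in $P$. Consequently, uniformly in $P\in\cP$,
\begin{align*}
P^n(A_P)&\ge P^n\{\nu_n^P(\ell_{\hat Q}-\ell_{\hat P})\le a_n(P,Q)+5\eta\ \forall Q\}\\
&\ge P^n\{\nu_n^P(\ell_{Q^\circ}-\ell_{P^\circ})\le a_n(P,Q)+4\eta\ \forall Q\}-P^n\{2\Delta_n>\eta\}\\
&\ge\Pr\{G_P(\ell_{Q^\circ}-\ell_{P^\circ})\le a_n(P,Q)+3\eta\ \forall Q\}-C\omega(2r)/\eta-o(1)\\
&\ge p_n(P,2\eta)-C\omega(2r)/\eta-o(1).
\end{align*}
The third step uses Markov's inequality and \eqref{eq:CLT}, which applies because at most $|\cN_0|$ different functions occur. The last step uses Markov's inequality and the bound $\E\sup_M|G_P(\ell_M-\ell_{M^\circ})|\le C\omega(r)$ from \eqref{eq:SF}.

The test does not depend on $r$, so we may let $r\to0$. By (G3) and \eqref{eq:cond},
\[
\liminf_{n\to\infty}\inf_{P\in\cP}P^n(A)\ge\Phi\Bigl(\Phi^{-1}(1-\epsilon)+\frac\eta{2B}\Bigr)>1-\epsilon.
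\]
Thus, for each $\eta>0$ and all large $n$, there is a test of level $\epsilon$ that satisfies \eqref{eq:typeII}. Letting $\eta$ tend to zero slowly with $n$ proves Part 1.

\subsection{Proof of Part 2 of Theorem~\ref{th:region}}
We start with a standard change of measure. Suppose that $P^n\varphi\ge1-\epsilon$, and let $W=\sum_{Q\in T}v_Q\,dQ^n/dP^n$, where $T$ is finite and $v_Q\ge0$. For $x>0$ we have $\mathbf 1\{W>x\}\le1-\varphi+\varphi W/x$. Hence
\begin{equation}\label{eq:meta}
P^n\{W>x\}\le\epsilon+\frac1x\sum_{Q\in T}v_Q\,\beta_n(\varphi,Q).
\end{equation}

Assume \eqref{eq:ach}. Fix $\eta,r>0$, and let $\cN_0$ and $M^\circ$ be as above. Consider $P\in\cP$ and a finite set $U\subseteq\cQ$. From each nonempty set $\{Q\in U:Q^\circ=N\}$, $N\in\cN_0$, choose a point that minimizes $a_n(P,\cdot)$. The chosen points form a set $T$ with $|T|\le|\cN_0|$.

With $v_Q=e^{E_n(Q)}$, we have
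\[
W=\sum_{Q\in T}\exp\bigl\{\sqrt n\,[\nu_n^P(\ell_Q-\ell_P)-a_n(P,Q)]\bigr\},
\]
and the sum in \eqref{eq:meta} is at most $|\cN_0|e^{o(\sqrt n)}$. Taking $x=e^{\eta\sqrt n}$ and applying \eqref{eq:CLT}, we find
\[
\Pr\{G_P(\ell_Q-\ell_P)\le a_n(P,Q)+2\eta\ \forall Q\in T\}\ge1-\epsilon-o(1),
\]
uniformly in $P$ and $U$.

Every $Q\in U$ is within distance $2r$ of some $Q'\in T$ with $a_n(P,Q')\le a_n(P,Q)$. By \eqref{eq:SF} and Markov's inequality,
\[
\Pr\{G_P(\ell_Q-\ell_P)\le a_n(P,Q)+3\eta\ \forall Q\in U\}\ge1-\epsilon-C\omega(2r)/\eta-o(1).
\]
Take the infimum over $U$ and $P$, let $n\to\infty$, and then let $r\to0$. This proves \eqref{eq:cond}. The proofs of both parts apply unchanged along a subsequence.

\section{Proof of Theorem~\ref{th:price}}\label{sec:proof2}
\subsection{Proof of Part 1 of Theorem~\ref{th:price}}
Let
\[
\Gamma\triangleq F(\sqrt n)+1,\qquad m\triangleq\lceil e^\Gamma\rceil,\qquad\delta\triangleq\frac3{c_0}\sqrt{\Gamma/n},
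\]
so that $\Gamma\le\ln m\le2\Gamma$. If $\cM$ contained $m$ points at mutual distance at least $\delta$, then \eqref{eq:Fw} and (G1) would give
\[
F(\sqrt n)\ge c_0\delta\sqrt{n\ln m}-\ln m\ge3\Gamma-2\Gamma=\Gamma,
\]
which is false. Hence $\cM$ has a $\delta$-net $\cN$ with $\ln|\cN|\le\Gamma$. By \eqref{eq:Fw} again, $\sqrt n\,w(\cN)\le2\Gamma$.

It follows from \eqref{eq:max} that, for each $P\in\cP$,
\[
\E\max_{N\in\cN}\sqrt n\,\nu_n^P(\ell_N-\ell_{\hat P})\le C\Gamma.
\]
This maximum is nonnegative, because $\hat P\in\cN$. By Markov's inequality, the test \eqref{eq:test} with the constant threshold $u=C\Gamma/\epsilon$ has level $\epsilon$. Lemma~\ref{lem:net} gives $R_n\le u+\ln|\cN|+Cn\delta^2\le C\Gamma$, which is \eqref{eq:upper}.

\subsection{Proof of Part 2 of Theorem~\ref{th:price}}
Let $f_Q\triangleq\ell_Q+D(P\|Q)$, so that $Pf_Q=0$ and $|f_Q|\le2B$. Let $\sigma^2\triangleq\sup_{Q\in\cQ}V(P\|Q)\le B^2$. For finitely supported $\pi$ on $\cQ$, define
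\[
Y_\pi\triangleq\ln\sum_Q\pi(Q)e^{S_nf_Q},\qquad H_n(\cQ)\triangleq\sup_\pi\E Y_\pi,
\]
where the expectation is under $P^n$. We first show that
\begin{equation}\label{eq:RH}
|R_n-H_n(\cQ)|\le C(\sigma\sqrt n+1).
\end{equation}

Let $Y_\pi^{(i)}$ be $Y_\pi$ computed without $Z_i$. Then $Y_\pi-Y_\pi^{(i)}=\ln\sum_Q\pi'(Q)e^{f_Q(Z_i)}$ for a random probability vector $\pi'$ that is independent of $Z_i$. This difference lies between $\sum_Q\pi'(Q)f_Q(Z_i)$ and $\sum_Q\pi'(Q)(e^{f_Q(Z_i)}-1)$. Its square is thus at most $e^{4B}\sum_Q\pi'(Q)f_Q(Z_i)^2$. The Efron--Stein inequality \cite{BLM} gives
\begin{equation}\label{eq:var}
\Var Y_\pi\le\sum_{i=1}^n\E(Y_\pi-Y_\pi^{(i)})^2\le e^{4B}n\sigma^2.
\end{equation}

Now apply \eqref{eq:meta} with $v_Q=\pi(Q)e^{nD(P\|Q)}$ and take the infimum over tests. This yields
\begin{equation}\label{eq:tail}
P^n\{Y_\pi>y\}\le\epsilon+e^{R_n-y},\qquad y\in\mathbb R.
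\end{equation}
So $Y_\pi\le R_n+\ln\frac2{1-\epsilon}$ with probability at least $(1-\epsilon)/2$. By \eqref{eq:var} and Chebyshev's inequality, $\E Y_\pi\le R_n+C(\sigma\sqrt n+1)$. This is one half of \eqref{eq:RH}.

For the other half, let $y=H_n(\cQ)+e^{2B}\sigma\sqrt{n/\epsilon}$. For each $\pi$, the test $\varphi=\mathbf 1\{Y_\pi\le y\}$ has level $\epsilon$ by \eqref{eq:var}, and
\[
\sum_Q\pi(Q)e^{nD(P\|Q)}\beta_n(\varphi,Q)=P^n(\varphi e^{Y_\pi})\le e^y.
\]
The tests of level $\epsilon$ form a convex, weak-$*$ compact subset of $L^\infty(P^n)$. On this set, each $\beta_n(\cdot,Q)$ is linear and continuous. By the minimax theorem, for each finite $U\subseteq\cQ$ there is a single test of level $\epsilon$ with $e^{nD(P\|Q)}\beta_n(\varphi,Q)\le e^y$ for all $Q\in U$. By compactness, one test has this property on all of $\cQ$. Hence $R_n\le y$, and \eqref{eq:RH} follows.

To pass from $H_n$ to $F$, we need a scaling property.

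\begin{lemma}\label{lem:scale}
For any $\cM\subseteq\cM_B$, $t\ge0$, and $\lambda\ge1$, we have $F_\cM(\lambda t)\le\lambda^2F_\cM(t)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:scale}.\end{IEEEproof}

Let $\cQ'\subseteq\cQ$ satisfy $\|f_Q-f_{Q'}\|_\infty\le\tau$ for all $Q,Q'\in\cQ'$. Lemmas~\ref{lem:compare} and~\ref{lem:scale} give
\begin{equation}\label{eq:HF}
\kappa(\tau)^{-2}F_{\cQ'}(\sqrt n)\le H_n(\cQ')\le\kappa(\tau)^2F_{\cQ'}(\sqrt n).
\end{equation}
We also have
\begin{equation}\label{eq:addP}
F_\cQ(\sqrt n)\le F(\sqrt n)\le F_\cQ(\sqrt n)+\sigma\sqrt n.
\end{equation}
Indeed, $G_P(\ell_P)=0$, so the logarithm in \eqref{eq:F} is at most $\max\{0,L\}$, where $L$ is the same logarithm for $\pi$ conditioned on $\cQ$. Since $\E L\ge0$, (G4) gives $\E\max\{0,L\}\le\E L+\sigma\sqrt n$.

Combining \eqref{eq:RH}, \eqref{eq:addP}, and \eqref{eq:HF} with $\cQ'=\cQ$ and $\tau=4B$, we obtain
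\begin{equation}\label{eq:low1}
R_n\ge cF(\sqrt n)-C(\sigma\sqrt n+1).
\end{equation}
This proves the claim for general $\epsilon$.

For $\epsilon<1/2$, we show in addition that
\begin{equation}\label{eq:low2}
R_n\ge c\sigma\sqrt n-C.
\end{equation}
If $\sigma\sqrt n$ is below a constant $C_1=C_1(B,\epsilon)$, this follows from \eqref{eq:low1}. Otherwise, choose $Q$ with $V\triangleq V(P\|Q)\ge\sigma^2/2$. Put $\gamma=(1/2-\epsilon)/3$, and define $z>0$ by $1-\Phi(z)=\epsilon+2\gamma$. By the Berry--Esseen theorem,
\[
P^n\{S_nf_Q>z\sqrt{nV}\}\ge\epsilon+2\gamma-2B/\sqrt{nV}\ge\epsilon+\gamma,
\]
provided $C_1$ is large enough. Then \eqref{eq:tail}, with $\pi$ concentrated at $Q$, gives $R_n\ge z\sqrt{nV}+\ln\gamma$. This proves \eqref{eq:low2}. A suitable convex combination of \eqref{eq:low1} and \eqref{eq:low2} cancels the terms in $\sigma\sqrt n$ and yields \eqref{eq:lower}.

\subsection{Proof of Part 3 of Theorem~\ref{th:price}}
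Fix $\tau>0$. Partition $\cQ$ into finitely many classes $\cQ_1,\dots,\cQ_m$, on each of which $\|f_Q-f_{Q'}\|_\infty\le\tau$. Given $\pi$, let $\pi_j$ be its conditional distribution on $\cQ_j$, omitting classes of mass zero. Then $Y_\pi\le\max_jY_{\pi_j}$, and
\[
\E\max_jY_{\pi_j}\le\max_j\E Y_{\pi_j}+\sum_j\sqrt{\Var Y_{\pi_j}}.
\]
By \eqref{eq:var} and \eqref{eq:HF},
\[
H_n(\cQ)\le\max_jH_n(\cQ_j)+Cm\sqrt n\le\kappa(\tau)^2F_\cQ(\sqrt n)+Cm\sqrt n.
\]
The same argument, with (G4) in place of \eqref{eq:var}, gives
\[
F_\cQ(\sqrt n)\le\kappa(\tau)^2H_n(\cQ)+Cm\sqrt n.
\]
Since $w(\cM)=\infty$, we have $F(\sqrt n)/\sqrt n\to\infty$. By \eqref{eq:RH} and \eqref{eq:addP}, all limit points of $R_n/F(\sqrt n)$ therefore lie in $[\kappa(\tau)^{-2},\kappa(\tau)^2]$. Letting $\tau\to0$ completes the proof.

\section{Conclusions}\label{sec:conclusion}
For pre-Gaussian classes, the second-order trade-offs available to a composite test are exactly those allowed by one Gaussian probability constraint for each null distribution. The chi-squared quantile in \eqref{eq:HRK} corresponds to the case in which the constraint set is a ball. For larger classes of alternatives to a simple null, the loss with respect to the Stein exponent is governed by the free energy at inverse temperature $\sqrt n$, and it need not be of order $\sqrt n$.

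Some cases remain open. Unbounded log-likelihood ratios are covered only by Corollary~\ref{cor:simple}. For a general composite null outside the pre-Gaussian case, Theorem~\ref{th:price} gives only an upper bound. For classes of finite width that are not pre-Gaussian, we have found the order of the loss but not its constant, which by Proposition~\ref{prop:example} need not be the Gaussian quantile.

\appendices
\section{Proof of Lemma~\ref{lem:net}}\label{app:net}
We need two estimates for $M,M'\in\cM_B$ and a function $h$ with $|h|\le2B$. First, $e^x-1-x\le e^{4B}x^2/2$ for $|x|\le4B$, so
\begin{equation}\label{eq:mgf}
\ln Me^{h-Mh}\le C\Var_\mu(h).
\end{equation}
With $h=\ell_{M'}-\ell_M$, this reads $D(M\|M')\le C\rho(M,M')^2$.

Second, let $g=\ell_M-\ell_{M'}$ and $\rho=\rho(M,M')$. We have $M'g\le0\le Mg$, and both numbers are within $e^B\rho$ of $\mu g$. Hence $|\mu g|\le e^B\rho$ and
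\begin{equation}\label{eq:L2}
\|\ell_M-\ell_{M'}\|_{L^2(\mu)}\le(1+e^B)\rho.
\end{equation}
Since $|e^{\ell_M}-e^{\ell_{M'}}|\le e^B|g|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cross}
|Mh-M'h|=\Bigl|\int(e^{\ell_M}-e^{\ell_{M'}})(h-\mu h)\,d\mu\Bigr|\le C\rho\sqrt{\Var_\mu(h)}.
\end{equation}

Now fix $Q$, and let $s$ be the supremum in the lemma, which we may assume finite. Put $h=\ell_Q-\ell_{\hat Q}$, so that $\Var_\mu(h)\le\delta^2$. For $N\in\cN$, let $A(N)$ be the union of the sets $A_P$ with $\hat P=N$. For each such $P$, we have the identity
\begin{align*}
S_n(\ell_Q-\ell_N)={}&\sqrt n\,\nu_n^P(\ell_{\hat Q}-\ell_N)-nD(P\|Q)\\
&+nD(P\|N)+n(Nh-Ph)+S_n(h-Nh).
\end{align*}
On $A_P$, the first two terms on the right sum to at most $s$. The next two are at most $Cn\delta^2$, by \eqref{eq:mgf} and \eqref{eq:cross}. The last term does not depend on $P$. Therefore
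\[
Q^n(A(N))=\int_{A(N)}e^{S_n(\ell_Q-\ell_N)}dN^n\le e^{s+Cn\delta^2}\bigl(Ne^{h-Nh}\bigr)^n.
\]
By \eqref{eq:mgf}, the last factor is at most $e^{Cn\delta^2}$. Summing over $N\in\cN$ proves the lemma.

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}
We have $L_\pi(x+y)=L_\pi(x)+L_{\pi'}(y)$, where $\pi'_j\propto\pi_je^{x_j}$. Suppose that the lemma holds for $n=1$ and all $\pi$. We can then replace the summands $f(Z_i)$ one at a time by independent copies of $\kappa^{\pm1}G_P(f)$, conditioning on the other summands. So it suffices to treat $n=1$.

Subtracting $\sum_i\pi_if_i$ from every $f_j$ changes none of the three expectations. We may thus assume that $\sum_j\pi_jf_j=0$ and $|f_j|\le\tau$. Put $v_j=Pf_j^2\le\tau^2$ and $v=\sum_j\pi_jv_j$. The case $v=0$ is trivial, so let $v>0$. The function $\zeta(x)=e^x-1-x$ satisfies
\[
e^{-|x|}x^2/2\le\zeta(x)\le e^{|x|}x^2/2.
\]

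On the empirical side, $L_\pi(f)=\ln(1+y)$ with $y=\sum_j\pi_j\zeta(f_j)\ge0$ and $1+y\le e^\tau$. From $y/(1+y)\le\ln(1+y)\le y$, we obtain
\begin{equation}\label{eq:one}
e^{-2\tau}v/2\le\E L_\pi(f(Z_1))\le e^\tau v/2.
\end{equation}

On the Gaussian side, let $\Lambda(t)=\E L_\pi(tG_P(f))$ and $Y=\sum_j\pi_j\zeta(G_P(f_j))$. Then $\Lambda(1)=\E\ln(1+Y)$. The mean $\E Y=\sum_j\pi_j(e^{v_j/2}-1)$ lies between $v/2$ and $e^{\tau^2/2}v/2$. Let $g$ be standard normal, and put $a=\frac12\tau^2\E[g^4e^{2\tau|g|}]$. Jensen's inequality gives
\[
\E Y^2\le\sum_j\pi_j\frac{v_j^2}4\E[g^4e^{2\tau|g|}]\le\frac{av}2\le a\,\E Y.
\]
By the Cauchy--Schwarz inequality,
\[
\Lambda(1)\ge\E\frac Y{1+Y}\ge\frac{(\E Y)^2}{\E Y+\E Y^2}\ge\frac v{2(1+a)}.
\]
Also $\Lambda(1)\le\E Y\le e^{\tau^2/2}v/2$.

Set $\kappa=(1+a)e^{2\tau+\tau^2/2}$, which tends to $1$ as $\tau\to0$. Comparison with \eqref{eq:one} shows that
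\[
\Lambda(1)/\kappa\le\E L_\pi(f(Z_1))\le\kappa\Lambda(1).
\]
Finally, $\Lambda$ is convex and $\Lambda(0)=0$. Hence $\Lambda(1/\kappa)\le\Lambda(1)/\kappa$ and $\kappa\Lambda(1)\le\Lambda(\kappa)$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}
Fix $\pi$ supported on $M_1,\dots,M_m$. Write $G_\mu(\ell_{M_j})=\langle x_j,X\rangle$, where $X$ has the standard Gaussian law $\gamma$ on $\mathbb R^m$. Given $X$, draw an index $J$ with probabilities proportional to $\pi_je^{\lambda t\langle x_j,X\rangle}$. Let $\bar\pi$ be the law of $J$. With $I$ denoting mutual information,
\begin{equation}\label{eq:gibbs}
\E\ln\sum_j\pi_je^{\lambda t\langle x_j,X\rangle}=\lambda t\,\E\langle x_J,X\rangle-I(J;X)-D(\bar\pi\|\pi).
\end{equation}

Let $X'=\lambda^{-1}X+\sqrt{1-\lambda^{-2}}\,X''$, where $X''\sim\gamma$ is independent of $(X,J)$. Then $X'\sim\gamma$. The channel from $X$ to $X'$ multiplies relative entropy with respect to $\gamma$ by at most $\lambda^{-2}$; this is the entropy decay of the Ornstein--Uhlenbeck semigroup \cite[Ch.~5]{BGL}. Applying it conditionally on $J$ gives $I(J;X')\le\lambda^{-2}I(J;X)$. By the Gibbs variational principle,
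\begin{align*}
F_\cM(t)\ge\E\ln\sum_j\bar\pi_je^{t\langle x_j,X'\rangle}&\ge t\,\E\langle x_J,X'\rangle-I(J;X')\\
&\ge\lambda^{-2}\bigl[\lambda t\,\E\langle x_J,X\rangle-I(J;X)\bigr].
\end{align*}
The bracket is at least the left side of \eqref{eq:gibbs}. Taking the supremum over $\pi$ proves the lemma.

\section{Proofs of Corollaries~\ref{cor:single}--\ref{cor:countable}}\label{app:cor}
\subsection*{Proof of Corollary~\ref{cor:single}}
Here $a_n(P,Q)=b(Q)+\sqrt n\,[D(P\|Q)-E(Q)]$. To derive \eqref{eq:single} from \eqref{eq:cond}, keep finitely many $Q$ for which the bracket vanishes, and let $\eta\to0$.

Conversely, assume \eqref{eq:single}. By compactness, it suffices to show that $\liminf p_n(P_n,\eta)\ge1-\epsilon$ along any subsequence on which $P_n\to P$. By \eqref{eq:SF}, the processes $X_n(Q)=G_{P_n}(\ell_Q-\ell_{P_n})$ have continuous versions with expected modulus of continuity at most $C\omega(r)$. By \eqref{eq:L2}, their covariances converge to that of $X(Q)=G_P(\ell_Q-\ell_P)$, and $D$ is jointly continuous. Thus $X_n\to X$ in law in the space of continuous functions on $\cQ$. By Skorokhod's representation, we may assume almost sure uniform convergence.

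Consider an outcome in the event of \eqref{eq:single}. Suppose that $X_n(Q_n)>a_n(P_n,Q_n)+\eta$ for infinitely many $n$, and pass to a subsequence with $Q_n\to Q$. Then
\[
0\le\sqrt n\,[D(P_n\|Q_n)-E(Q_n)]<X_n(Q_n)-b(Q_n)-\eta.
\]
The right side is bounded, so $D(P\|Q)=E(Q)$. In the limit we also get $X(Q)\ge b(Q)+\eta$, a contradiction. Hence, on this event, all the inequalities that define $p_n(P_n,\eta)$ hold for large $n$. Fatou's lemma gives \eqref{eq:cond}.

\subsection*{Proof of Corollary~\ref{cor:simple}}
For necessity, fix a finite $T\subseteq\cQ$. Apply \eqref{eq:meta} with $v_Q=e^{nD(P\|Q)-\sqrt n\,b(Q)}$ and $x=e^{\eta\sqrt n}$. Along the given subsequence,
\[
P^n\{\nu_n^P(\ell_Q)\le b(Q)+\eta\ \forall Q\in T\}\ge1-\epsilon-o(1).
\]
The multivariate central limit theorem, followed by $\eta\to0$, gives \eqref{eq:simple}.

For sufficiency, we claim that for each $m$, each $\eta>0$, and all large $n$, some test of level $\epsilon$ satisfies
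\[
-\ln\beta_n(\varphi,Q)\ge nD(P\|Q)-\sqrt n\,(b(Q)+\eta),\qquad Q\in\cQ_m.
\]
In the pre-Gaussian case this is Theorem~\ref{th:region}. In the Donsker case the variances are bounded on $\cQ_m$, so $b$ is bounded below there by \eqref{eq:simple}. By weak convergence and (G3), the set $\{\sup_{Q\in\cQ_m}[\nu_n^P(\ell_Q)-b(Q)]<\eta\}$ has inner probability greater than $1-\epsilon$ for large $n$. Accept on a measurable subset of that probability. On this subset, $dQ^n/dP^n\le e^{-nD(P\|Q)+\sqrt n(b(Q)+\eta)}$, which proves the claim. Now take $\eta=1/m$ and let $m$ grow slowly with $n$.

\subsection*{Proof of Corollary~\ref{cor:kernel}}
The distribution function of $\|X\|$ is continuous and strictly increasing on $[0,\infty)$. The central limit theorem in $\cH$ therefore gives $q_n\to q>0$. If $f$ represents $Q$, then on the acceptance region
\[
\ln\frac{dQ^n}{dP^n}+nD(P\|Q)=\Bigl\langle f,\sum_i\xi(Z_i)\Bigr\rangle\le\sqrt n\,q_n\|f\|.
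\]
So the MMD test has $\beta''(Q)\ge-q\|Q\|$, and it remains to prove the last assertion of the corollary.

The kernel of the covariance operator of $X$ consists of the functions in $\cH$ that are constant $P$-almost surely. Its orthogonal complement $\cH_0$ is both the support of $X$ and the set of least-norm representatives. Moreover, we may realize $G_P(f)$ as $\langle f,X\rangle$.

Suppose that tests with $\beta''\ge-q\|\cdot\|$ exceed \eqref{eq:mmd} by $\eta\sqrt n$ along a subsequence, at the alternative represented by $f_0\in\cH_0$. By Corollary~\ref{cor:simple} and separability,
\[
\Pr\{\|X\|\le q,\ \langle f_0,X\rangle\le q\|f_0\|-\eta\}\ge1-\epsilon.
\]
But the ball of radius $q$ has probability exactly $1-\epsilon$, and the second constraint removes from it a nonempty open subset of $\cH_0$. This is a contradiction.

\subsection*{Proof of Corollary~\ref{cor:countable}}
Take $\mu=P$; the alternatives in question form the class $\bigcup_B\cM_B$. Suppose first that $P$ is discrete and $s\triangleq\sum_z\sqrt{P(z)}<\infty$. We can write
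\[
G_P(f)=\sum_z(f(z)-Pf)\sqrt{P(z)}\,g_z
\]
with i.i.d.\ standard normal $g_z$. Each $\cM_B$ is totally bounded and has $\omega(r)\le\sum_z\min\{4B\sqrt{P(z)},r\}\to0$. It is therefore pre-Gaussian. By Markov's inequality, \eqref{eq:simple} holds with $b(Q)=(s/\epsilon)\|\ell_Q-P\ell_Q\|_\infty$. Corollary~\ref{cor:simple} provides the tests.

Conversely, suppose that such tests exist, and let $dQ_f\propto e^fdP$. The sets $\{f:\beta''(Q_f)\ge-m\}$, $m\in\mathbb N$, cover $L^\infty(P)$. By Baire's theorem, one of them is dense in a ball. Let $U$ be its intersection with that ball. Corollary~\ref{cor:simple} gives $\Pr\{G_P(f)\le m\ \forall f\in U\}\ge1-\epsilon$. By (G4) and Chebyshev's inequality, $\E\sup_{f\in U}G_P(f)<\infty$. Density and linearity then give $\E\sup_{|f|\le1}G_P(f)<\infty$.

For a finite partition $(A_i)$ of $\cZ$, this last quantity is at least
\[
\sum_i\E|G_P(\mathbf 1_{A_i})|=\sqrt{2/\pi}\sum_i\sqrt{P(A_i)(1-P(A_i))}.
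\]
At most one cell has probability above $1/2$, so $\sum_i\sqrt{P(A_i)}$ is bounded over all finite partitions. Hence $P$ has no nonatomic part, and $\sum_z\sqrt{P(z)}<\infty$.

\section{Proof of Corollary~\ref{cor:rates}}\label{app:rates}
Item 1 follows from Theorem~\ref{th:price} and \eqref{eq:Fw}. Item 2 follows from Theorem~\ref{th:region} with $E_n(Q)=nD(P\|Q)-b\sqrt n$ for constant $b$, using the converse along subsequences.

For item 3, let $T$ be a maximal $\delta$-separated subset of $\cM$. It is a $\delta$-net, and $\ln|T|=\Theta(\delta^{-p})$. Dudley's bound gives
\[
w(T)=O\Bigl(\int_0^{2B}\max\{u,\delta\}^{-p/2}du\Bigr)=O(\delta^{1-p/2}),
\]
and (G1) gives a matching lower bound. Write $G_P(\ell_M)=G_P(\ell_{\hat M})+G_P(\ell_M-\ell_{\hat M})$ with $\hat M\in T$ and $\rho(M,\hat M)\le\delta$. Bound the first term by its maximum over $T$, and apply Jensen's inequality to the second. Together with \eqref{eq:Fw}, this gives
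\[
t\,w(T)-\ln|T|\le F(t)\le t\,w(T)+t^2\delta^2/2.
\]
Taking $\delta=Lt^{-2/(p+2)}$ with a large constant $L$ shows that $F(t)=\Theta(t^{2p/(p+2)})$. Since $p/(p+2)>1/2$, Theorem~\ref{th:price} proves item 3.

For item 4, the terms of level $j$ have a sum bounded by $2^{-j/2}$. The log-densities are therefore bounded and totally bounded in $L^\infty(P)$. The variables $G_P(h_{jl})$ are i.i.d.\ standard normal. For a standard normal $g$, let
\[
\psi(x)\triangleq\sup_\pi\E\ln\sum_\theta\pi(\theta)e^{\theta g},
\]
where $\pi$ is finitely supported on $[-x,x]$. We claim that
\begin{equation}\label{eq:tensor}
F(t)=\sum_{j\ge0}2^j\psi(t2^{-j}).
\end{equation}
Product priors on finitely many coefficients give the lower bound. For the upper bound, fix $\pi$ and add the terms $t\theta_{jl}G_P(h_{jl})$ to the exponent in \eqref{eq:F} one at a time. Each step increases the logarithm by $\ln\sum_\theta\pi'(\theta)e^{t\theta_{jl}G_P(h_{jl})}$, where the probability vector $\pi'$ is independent of $G_P(h_{jl})$. The mean of this increment is at most $\psi(t2^{-j})$. The partial sums converge in $L^2$, so \eqref{eq:tensor} follows.

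The uniform prior on $\{\pm x\}$ and Jensen's inequality give
\[
x\sqrt{2/\pi}-\ln2\le\psi(x)\le x\sqrt{2/\pi},\qquad0\le\psi(x)\le x^2/2.
\]
Use the first pair of bounds for $2^j\le t$ and the second for $2^j>t$. Then $F(t)=\sqrt{2/\pi}\,t\log_2t+O(t)$. In particular $w(\cM)=\infty$, and Part 3 of Theorem~\ref{th:price} proves item 4.

\section{Proof of Proposition~\ref{prop:example}}\label{app:example}
For each integer $m\ge m_0$, with $m_0$ large, let
\[
n_m=\lceil m^2B^3e^{1-B}\rceil,\qquad p_m=\frac{me^{1-B}}{n_m}\le\frac1{mB^3},\qquad J_m=\lceil e^{m(B-1/2)}\rceil.
\]
Choose $J_m$ mutually independent events $A_{mj}\subseteq[0,1]$, each of probability $p_m$. Let $dQ_{mj}\propto\exp(B\mathbf 1_{A_{mj}})\,dP$, and let $\cQ\subseteq\cM_B$ consist of all these distributions.

The variance of $G_P(\ell_{Q_{mj}})$ is at most $B^2p_m\le1/(mB)$. The probability that one of these variables exceeds $2$ is thus at most $\sum_{m\ge m_0}J_me^{-2mB}$, which is below $\epsilon$ for large $m_0$. So \eqref{eq:simple} holds with $b\equiv2$, and the width is finite by (G4).

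Now take $n=n_m$. Under $P^n$, the counts $S_n\mathbf 1_{A_{mj}}$, $j\le J_m$, are independent binomial variables. Each equals $m$ with probability at least
\[
(np_m/m)^me^{-2np_m}=\exp\{-m(B-1)-2me^{1-B}\}.
\]
The product of this number and $J_m$ tends to infinity. Hence, with probability tending to one, some count equals $m$. On that event, for $\pi$ uniform on $\{Q_{mj}:j\le J_m\}$ and large $m$,
\[
Y_\pi\ge B(m-np_m)-\ln J_m\ge m\bigl(\tfrac12-Be^{1-B}\bigr)-1>m/3.
\]
By \eqref{eq:tail}, $R_{n_m}\ge m/3-O(1)$. Since $m/\sqrt{n_m}\to e^{(B-1)/2}B^{-3/2}$, the proposition follows.

\end{document}
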